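# A short proof of the limit theorem for roots of random polynomials with logarithmic tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kabluchko and Zaporozhets proved that if $\log|\xi_0|$ has a regularly varying tail of index $-\alpha<0$, then the rescaled roots of the polynomial $\sum_{k=0}^n\xi_kz^k$ with i.i.d. coefficients settle on random circles, determined by the least concave majorant of a Poisson process. We give a short proof of this theorem which treats all $\alpha>0$ at once. Instead of locating the roots, it counts them in sectors, using the argument principle, Descartes' rule of signs and Jensen's formula.

## 1. Introduction and statement of results

### 1.1. Introduction

Consider the random polynomial
$$G_n(z)=\sum_{k=0}^n\xi_kz^k$$
with i.i.d. complex coefficients, and write $\mathcal Z_n$ for the multiset of its roots. Ibragimov and Zaporozhets [4] proved that the arguments of the roots are asymptotically uniform for any nondegenerate coefficients. They also proved that the moduli concentrate a.s. near $1$ exactly when $\mathbb E\log_+|\xi_0|<\infty$. For extremely heavy tails, Götze and Zaporozhets [2] found that the roots gather instead on two circles, one very small and one very large.

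The passage between these regimes was described by Kabluchko and Zaporozhets [5]. Their main theorem assumes that, for some $\alpha>0$,
$$\bar F(t):=\mathbb P[\log|\xi_0|>t]\quad\text{is regularly varying at $+\infty$ with index $-\alpha$.}\tag{1}$$
Their proof, which is the only one known to us, attaches a binomial to each segment of the concave majorant of the points $(k,\log|\xi_k|)$ and traps a root of $G_n$ near each nonzero root of that binomial. This requires continuity theorems for several functionals of the majorant. It also requires separate arguments for $\alpha\ge1$ and $\alpha<1$, with additional tail estimates for the two outermost segments in the second case. The proof given here needs none of these steps, and it uses no result of [5].

### 1.2. Complex roots

Choose $a_n>0$ with $n\bar F(a_n)\to1$, and set $b_n=n/a_n$. For $b>0$ put $z^{\langle b\rangle}=|z|^be^{i\arg z}$. We study the measures
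$$\mu_n=\frac1n\sum_{z\in\mathcal Z_n}\delta\big(z^{\langle b_n\rangle}\big)$$
on the Riemann sphere $\bar{\mathbb C}$. An atom of $\xi_0$ at zero is allowed, so $\mu_n$ may have mass less than one. We put $\mu_n=0$ if $G_n\equiv0$. Finite measures on $\bar{\mathbb C}$ carry the weak topology.

To describe the limit, let $W_1<W_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$. Independently, let $U_1,U_2,\dots$ be i.i.d. uniform on $[0,1]$, and put $V_j=W_j^{-1/\alpha}$. The points $(U_j,V_j)$ form a Poisson process with intensity $\alpha v^{-\alpha-1}\,du\,dv$. Let $\mathfrak C$ be their *majorant*, the least concave function $[0,1]\to[0,\infty)$ with $\mathfrak C(U_j)\ge V_j$ for all $j$. Define
$$\Pi_\alpha=\sum_J|J|\,\Lambda_{\exp(R_J)}.\tag{2}$$
Here $J$ runs over the maximal nondegenerate intervals on which $\mathfrak C$ is affine, $-R_J$ is the slope on $J$, and $\Lambda_r$ is the uniform probability measure on $\{|z|=r\}$.

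**Theorem 1.1** (Kabluchko and Zaporozhets [5]). *Assume (1) with $\alpha>0$. Then $\mu_n$ converges in distribution to $\Pi_\alpha$. Almost surely $\sum_J|J|=1$, so that $\Pi_\alpha$ is a convex combination of at most countably many uniform measures on circles about the origin.*

### 1.3. Counting roots in sectors

Suppose that a single term $\xi_\nu z^\nu$ outweighs all the others on a circle. Then the argument of $G_n$ grows by about $\nu|I|$ along an arc $I$ of that circle. Along a radius of the unit disk it changes only by $o(n)$, because the partial sums of the coefficients rarely change direction. The sector over $I$ therefore contains about $\nu|I|/2\pi$ roots. This determines the moduli and the arguments together. On the circles where none of the large coefficients wins, Jensen's formula shows that only $o(n)$ roots lie inside.

The closest precedent is the proof of angular equidistribution in [4]. There too the argument principle is applied to a sector, and the contribution of its sides is bounded by a number of real zeros. That number is estimated with concentration inequalities, and the radius is sent to infinity, so the moduli are not seen. Here the sector is cut off at a circle with a dominant term, as in Pellet's classical theorem, and the estimate on the sides is deterministic.

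Applying Descartes' rule to partial sums is an idea of Bloch and Pólya [1]; see also Söze [9]. Lemma 2.1 is a relative of Hayman's sector estimate for sparse polynomials [3]. Legendre transforms were used to describe limits of zeros in [6]. The coupling in Section 4 is the usual representation of order statistics, as in [7].

Our argument does not give the exponentially precise positions of individual roots, which [5] obtains and then uses to study real roots.

## 2. The main lemma

We use Descartes' rule in the following form [8, Part V, Problem 38]: *if a nonzero real power series converges on $(-1,1)$, then the number of its zeros in $(0,1)$ is at most the number of sign changes in its sequence of coefficients.*

Given $f(z)=\sum_{k=0}^nc_kz^k$, list the indices $0,\dots,n$ as $k_1,\dots,k_{n+1}$ in such a way that
$$|c_{k_1}|\ge|c_{k_2}|\ge\dots\ge|c_{k_{n+1}}|.$$

**Lemma 2.1.** *Let $1\le m\le n$, $0<r\le1$ and $0\le\nu\le n$. Suppose that*
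$$|c_{k_j}|>mn\,|c_{k_{j+1}}|\quad(1\le j\le m),\tag{3}$$
$$|c_\nu|r^\nu>\sum_{k\ne\nu}|c_k|r^k.\tag{4}$$
*Put $p=\min(k_1,\dots,k_m)$. For any open arc $I$ of length $|I|<2\pi$, the number $N$ of roots of $f$ with $0<|z|<r$ and $\arg z\in I$ satisfies*
$$\Big|N-\frac{\nu|I|}{2\pi}\Big|\le2p+m+1.$$

*Proof.* We first show that if $f$ has no root on the segment $\{xe^{i\theta}:0<x\le r\}$, then the increment of $\arg f$ along it is at most $\pi(p+m)$ in absolute value.

The $m$ lines joining the origin to the points $c_{k_j}e^{ik_j\theta}$, $j\le m$, leave a free angle of size at least $\pi/m$. Let $e^{i\varphi}$ bisect it, and put $h_k=\operatorname{Im}(e^{-i\varphi}c_ke^{ik\theta})$. Then
$$|h_{k_j}|\ge|c_{k_j}|\sin\frac{\pi}{2m}\ge\frac{|c_{k_j}|}{m}\qquad(1\le j\le m).\tag{5}$$
For $|x|<1$ we have
$$\frac{\operatorname{Im}\big(e^{-i\varphi}f(xe^{i\theta})\big)}{1-x}=\sum_{k=0}^\infty H_kx^k,\qquad H_k=h_0+\dots+h_{\min(k,n)}.\tag{6}$$

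For $k\ge p$ let $j=j(k)\le m$ be the least $j$ with $k_j\le k$. Apart from $h_{k_j}$, the sum $H_k$ has at most $n$ terms, each of modulus at most $|c_{k_{j+1}}|$. By (3) and (5), $H_k$ is nonzero and has the sign of $h_{k_j}$. Since $j(k)$ is nonincreasing in $k$, the sequence $H_p,H_{p+1},\dots$ changes sign at most $m-1$ times. The whole sequence $(H_k)$ therefore changes sign at most $p+m-1$ times.

By Descartes' rule, (6) has at most $p+m-1$ zeros in $(0,1)$. If the increment of $\arg f$ exceeded $\pi(p+m)$ in absolute value, then $\arg f$ would pass through at least $p+m$ points of $\varphi+\pi\mathbb Z$, each giving a different zero. This proves the claim.

Now write $f(z)=z^dg(z)$ with $g(0)\ne0$, and note that $d\le p$. Shrinking $I$ by an arbitrarily small amount, which leaves $N$ unchanged, we may assume that $g$ has no root on the two sides of the sector. On each side, $\arg g$ and $\arg f$ have the same increment. On $|z|=r$, the quotient $f(z)/(c_\nu z^\nu)$ lies in the open right half-plane by (4). So the increment of $\arg g$ along the arc differs from $(\nu-d)|I|$ by less than $\pi$. The argument principle gives
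$$\big|2\pi N-(\nu-d)|I|\big|\le2\pi(p+m)+\pi,$$
and the lemma follows. $\square$

## 3. Majorants and convergence of the roots

Nothing in this section is random. Fix points $(u_j,v_j)\in[0,1]\times(0,\infty)$, $j\ge1$, such that
$$v_1>v_2>\cdots,\qquad v_j\to0,\qquad\{u_j\}\text{ is dense in }[0,1].\tag{7}$$
Let $\mathfrak C$ be their majorant, and let $\Pi$ be the corresponding measure (2). It is easier to work with the convex function
$$M(s)=\sup_{j\ge1}\,(v_j+su_j),\qquad s\in\mathbb R.$$
Denote by $\sigma$ its second derivative in the sense of distributions. The atoms of $\sigma$ are the points where $M$ is not differentiable.

**Lemma 3.1.** *The measure $\sigma$ is a probability measure, $\sigma(\{0\})=0$, and $\sigma=\sum_J|J|\,\delta(R_J)$. In particular, $\sum_J|J|=1$ and $\Pi=\int\Lambda_{e^s}\,\sigma(ds)$.*

*Proof.* Write $s_+=\max(s,0)$. By (7), $s_+\le M(s)\le v_1+s_+$. Hence the slope of $M$ increases from $0$ to $1$, and $\sigma$ has mass one. Near $s=0$ we have $M(s)=v_1+su_1$, so $\sigma(\{0\})=0$.

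Since $M(s)$ is nondecreasing and $M(s)-s$ is nonincreasing, the set $D=\{s:M(s)>s_+\}$ is an open interval containing $0$. On a compact subset of $D$ only finitely many $j$ contribute to the supremum, because $v_j+su_j\le v_j+s_+$. Outside $D$ we have $M(s)=s_+$. Thus $\sigma$ is purely atomic.

Finally, $u\mapsto M(s)-su$ is a nonnegative affine function lying above all the points, hence above $\mathfrak C$. It follows that $M(s)=\sup_{u\in[0,1]}(\mathfrak C(u)+su)$. By Legendre duality, $M'$ jumps at $s$ exactly when $\mathfrak C$ is affine with slope $-s$ on some interval $J$, and the size of the jump is $|J|$. $\square$

Now let $n\to\infty$ through an infinite set of integers. Let $f_n(z)=\sum_{k=0}^nc_kz^k$ be nonzero polynomials. The coefficients $c_k$ and the ranked indices $k_j$ depend on $n$, but we omit this from the notation.

**Proposition 3.2.** *Let $a_n/\log n\to\infty$ and $b_n=n/a_n$. Suppose that*

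*(A) $k_j/n\to u_j$ and $a_n^{-1}\log|c_{k_j}|\to v_j$ for each fixed $j$;*

*(B) $a_n^{-1}\log|c|\to0$ when $c$ is the first nonzero coefficient of $f_n$, and also when $c$ is the last one.*

*Then $\mu_n=\frac1n\sum_{f_n(z)=0}\delta(z^{\langle b_n\rangle})$, with roots counted by multiplicity, converges weakly to $\Pi$ on $\bar{\mathbb C}$.*

*Proof.* Let $s\le0$ be a point where $M$ is differentiable, and let $I$ be an open arc with $|I|<2\pi$. Put
$$B(s,I)=\{0<|z|<e^s,\ \arg z\in I\}.$$
The main step is to prove that
$$\mu_n(B(s,I))\longrightarrow M'(s)\frac{|I|}{2\pi}=\Pi(B(s,I)).\tag{8}$$

For $t\le0$, the term $c_{k_j}z^{k_j}$ has modulus $\exp(a_ny_{j,n}(t))$ on the circle $|z|=e^{t/b_n}$, where
$$y_{j,n}(t)=\frac{\log|c_{k_j}|}{a_n}+t\,\frac{k_j}{n}.$$
By (A) and the ordering of the coefficients, for fixed $j$ and $\ell$,
$$y_{j,n}(t)\to v_j+tu_j,\qquad\max_{j'\ge\ell}y_{j',n}(t)\le y_{\ell,n}(0)\to v_\ell.\tag{9}$$

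*Case $M(s)>0$.* Choose $\ell$ with $v_\ell<M(s)$. The supremum defining $M(s)$ is attained at some $q<\ell$. Every line $t\mapsto v_j+tu_j$ attaining it has slope $M'(s)$. As the $v_j$ are distinct, $q$ is unique, and $u_q=M'(s)$. By (9) there is $\varepsilon>0$ such that, for large $n$,
$$y_{q,n}(s)>\varepsilon+\max_{j\ne q}y_{j,n}(s).$$
Since $a_n/\log n\to\infty$, condition (4) holds for large $n$ with $r=e^{s/b_n}$ and $\nu=k_q$. For the same reason, and because $v_j>v_{j+1}$, condition (3) holds for any fixed $m$ and large $n$. Lemma 2.1 gives
$$\limsup_{n\to\infty}\Big|\mu_n(B(s,I))-u_q\frac{|I|}{2\pi}\Big|\le2\min(u_1,\dots,u_m).$$
Letting $m\to\infty$ proves (8).

*Case $M(s)=0$.* Here $s<0$, and $M'(s)=0$ because $M\ge0$. Let $c_d$ be the first nonzero coefficient. By (A), $\limsup d/n\le u_j$ for every $j$, so $d/n\to0$. Let $N_n$ be the number of roots with $0<|z|<e^{s/b_n}$, and take $t\in(s,0)$. Jensen's formula for $f_n(z)/z^d$ on the circle $|z|=e^{t/b_n}$ gives
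$$N_n\frac{t-s}{b_n}\le\log(n+1)+a_n\max_jy_{j,n}(t)+\frac{d|t|}{b_n}-\log|c_d|.$$
By (9) with $\ell\to\infty$, we have $\limsup_n\max_jy_{j,n}(t)\le M(t)$. Dividing by $a_n$ and using (B), we obtain
$$\limsup_{n\to\infty}\frac{N_n}{n}\le\frac{M(t)}{t-s}.$$
As $t\downarrow s$, the right-hand side tends to $M'(s)=0$. This proves (8).

It remains to deduce weak convergence. Given $\varepsilon>0$, cut the unit disk by finitely many radii and circles $|z|=e^s$ into cells of diameter less than $\varepsilon$. Choose the values of $s$ among the points where $M$ is differentiable, which include $0$. Up to their boundaries, the cells are sectors $B(s,I)$ or differences of two nested sectors, and we take them in this form. By (8), $\mu_n(E)\to\Pi(E)$ for each cell $E$.

The reversed polynomials $z^nf_n(1/z)$ satisfy (A) and (B) with $1-u_j$ in place of $u_j$. This replaces $M(s)$ by $M(-s)+s$, and hence $\Pi$ by its image under $z\mapsto1/z$. So the exterior of the unit disk can be cut into cells in the same way.

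We now have finitely many disjoint cells of spherical diameter $O(\varepsilon)$, on each of which the mass of $\mu_n$ converges to that of $\Pi$. By Lemma 3.1 their union has $\Pi$-measure one. Since $\mu_n(\bar{\mathbb C})\le1$, the mass of $\mu_n$ outside the union tends to zero. Thus, for continuous $\psi$ on $\bar{\mathbb C}$, the quantity $\limsup_n|\int\psi\,d\mu_n-\int\psi\,d\Pi|$ is at most the largest oscillation of $\psi$ on a cell. Let $\varepsilon\to0$. $\square$

## 4. Proof of Theorem 1.1

The points $(U_j,V_j)$ satisfy (7) a.s., so the assertion about $\Pi_\alpha$ follows from Lemma 3.1. By (1), $a_n\to\infty$ and $\bar F(t)\ge t^{-\alpha-1}$ for large $t$. Hence $a_n\ge(n/2)^{1/(\alpha+1)}$ for large $n$, and $a_n/\log n\to\infty$.

We build a copy $f_n$ of each $G_n$ from the variables $U_j$ and $W_j$. For $x\in(0,1)$ let
$$Q(x)=\inf\{t\in\mathbb R:\bar F(t)\le x\}\in[-\infty,\infty).$$
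This function is nonincreasing, and $Q(x)>t$ if and only if $x<\bar F(t)$. In particular, $Q$ transforms the uniform law into the law of $\log|\xi_0|$. For $1\le j\le n+1$ set
$$k_j=\#\{l\le n+1:U_l<U_j\},\qquad|c_{k_j}|=\exp Q\big(W_j/W_{n+2}\big).$$
The ratios $W_j/W_{n+2}$ are distributed as the order statistics of $n+1$ independent uniform variables. The list $(k_1,\dots,k_{n+1})$ is a uniform random ordering of $\{0,\dots,n\}$, independent of these ratios. So $|c_0|,\dots,|c_n|$ are independent copies of $|\xi_0|$, and $|c_{k_1}|\ge|c_{k_2}|\ge\cdots$. On an enlarged probability space, draw the arguments of the $c_k$ from the conditional law of the arguments of $\xi_0,\dots,\xi_n$ given their moduli. Then $f_n=\sum_kc_kz^k$ has the law of $G_n$, and we may take $\mu_n$ to be its measure of roots.

By the strong law of large numbers, $k_j/n\to U_j$ and $W_{n+2}/n\to1$ a.s. For $v>0$,
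$$\log|c_{k_j}|>a_nv\quad\Longleftrightarrow\quad W_j<W_{n+2}\,\bar F(a_nv),$$
and $W_{n+2}\bar F(a_nv)\to v^{-\alpha}$ by (1). Therefore $a_n^{-1}\log|c_{k_j}|\to W_j^{-1/\alpha}=V_j$. Thus (A) holds a.s., with $(u_j,v_j)=(U_j,V_j)$.

The event $f_n\not\equiv0$ has probability tending to one. Given this event, the first and the last nonzero coefficient each have the law of $\xi_0$ conditioned on $\xi_0\ne0$, whatever $n$ is. Hence (B) holds in probability, and every subsequence has a further subsequence along which it holds a.s.

Along that further subsequence, Proposition 3.2 gives $\mu_n\to\Pi_\alpha$ a.s., and hence in distribution. Since the first subsequence was arbitrary, the whole sequence $\mu_n$ converges in distribution to $\Pi_\alpha$. $\square$

**Remark 4.1.** Conditions (A) and (B) involve only the moduli of the coefficients. The proof therefore applies whenever $|\xi_0|,|\xi_1|,\dots$ are i.i.d. and satisfy (1). The arguments may depend on the moduli and on one another in any way.
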